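\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{example}{Example}[section]

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\matroidm}{{\sc matroid-mechanism}}
\newcommand{\packingm}{{\sc packing-mechanism}}

\title{Private Interdependent Valuations via Stable Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an auction with private interdependent valuations, the value of each bidder depends on the signals of all bidders, and the seller knows neither the signals nor the valuation functions. For valuations that are submodular over signals (SOS), truthful constant approximations to welfare were known for a single item and for identical units. Eden, Feldman, Mauras and Mohan asked whether this extends to matroids, and described settings beyond a single item as a major open problem.

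We answer the matroid question with a truthful $20$ approximation for every matroid. We also give a truthful $O(d^4)$ approximation for every packing constraint in which each bidder uses at most $d$ resources. This yields the first constant approximations for knapsack, matching, and known single-minded bidders with bundles of bounded size.

Our approach to packing resembles an idea of Chen, Gravin and Lu from mechanism design without money: take a bidder's thresholds from a stable matching of a market he cannot influence, and compare it with the stable matching of the whole market. We introduce a fractional stable matching that moves little when values are lowered. This lets the mechanism detect, without using a bidder's own report, when his thresholds are unsafe.
\end{abstract}

\section{Introduction}

The interdependent values model of Milgrom and Weber~\cite{MW82} describes markets in which a bidder's value depends on what his rivals know. Each bidder holds a signal, such as a geological survey, and each value is a function of all the signals. Good news reported by one bidder may help a rival more than it helps him. For this reason, optimal welfare cannot in general be obtained truthfully, even for one item.

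Eden, Feldman, Fiat, Goldner and Karlin~\cite{EFFGK19} showed that approximation is possible when valuations are \emph{submodular over signals} (SOS). They gave a $4$ approximation for every downward-closed single-parameter setting. For one item the ratio has since been improved~\cite{LSZ22}, most recently to $3$ by Feldman~\cite{F26}. All these mechanisms require the seller to know the valuation functions.

Eden, Goldner and Zheng~\cite{EGZ22} dropped this requirement. With \emph{private} valuations a bidder can lie about which signals matter to him, so the mechanism can in effect use his report only through one number, his value at the full signal profile. They obtained an $O(\log^2 n)$ approximation for one item and $n$ bidders. Eden, Feldman, Goldner, Mauras and Mohan~\cite{EFGMM23} reduced this to a constant and extended it to identical units. Eden, Feldman, Mauras and Mohan~\cite{EFMM24} then reached the ratio $5$ for one item. They called approximation beyond single-item auctions a major open problem, and singled out the following case.
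\begin{quote}
\emph{When valuations are private and SOS, can a truthful mechanism guarantee a constant fraction of the optimal welfare under every matroid constraint?}
\end{quote}
We answer this question positively, and then treat constraints such as matchings that are not matroids.

\subsection{Our Contributions}

Each bidder is either served or not, and a public constraint specifies which sets can be served together. Besides matroids we consider \emph{$d$-sparse packing} constraints, in which there are capacitated resources and each bidder needs known amounts of at most $d$ of them. The table lists the ratios for private SOS valuations. All mechanisms in it are ex post truthful in expectation.

\begin{center}
\small
\begin{tabular}{|l|c|c|}\hline
Constraint & Earlier work & This paper\\ \hline
One item & $5$ \cite{EFMM24} & ---\\ \hline
Identical units & constant \cite{EFGMM23} & $20$\\ \hline
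Any matroid & open \cite{EFMM24} & $20$ (Theorem~\ref{thm:matroid})\\ \hline
Knapsack, matching, $b$-matching & no constant known & constant (Theorem~\ref{thm:main})\\ \hline
Any $d$-sparse packing & no bound in $d$ alone known & $O(d^4)$ (Theorem~\ref{thm:main})\\ \hline
\end{tabular}
\end{center}

The closest earlier work is~\cite{EFMM24}. It gives a $(\kappa+1)$ approximation for matroids when every valuation is \emph{$\kappa$-critical}, meaning that at each profile at most $\kappa$ signals can individually lower it. The sum of all signals is SOS but is only $n$-critical, so that result gives no constant for SOS valuations. Our ratios do not depend on the number of bidders, the number of resources, or the signal spaces.

\subsection{Techniques}

Our approach to packing resembles the mechanism of Chen, Gravin and Lu~\cite{CGL11} for the generalized assignment problem without money. They compute a stable matching on a sample of the agents and turn it into thresholds for the remaining agents. Stability bounds the optimum, and a comparison with the stable matching of the whole market shows that the thresholds are accurate. In our mechanisms, each bidder receives his own thresholds, computed in the market from which both he and his signal have been removed. The values in that market are the \emph{shadow values} of~\cite{EGZ22}.

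Truthfulness is then immediate, and the difficulty is feasibility. The bidders face different markets, and many of them may see the same resource as free.

For matroids we extend the eating mechanism of~\cite{EFMM24}, a direction suggested in that paper. Lowering values can only lower the thresholds, which gives the welfare bound. For feasibility we let the bidders propose to a matroid with an enlarged, virtual capacity. The market of a rejected bidder must understate the values of many accepted bidders, and SOS limits how often this can happen.

For packing constraints the thresholds are no longer monotone, since weakening one edge of a matching frees its neighbors to compete elsewhere. We use a fractional stable matching in which each bidder is present with a small weight; this weight takes the place of the sampling rate in~\cite{CGL11}. By concavity, removing a bidder moves the matching by an amount controlled by the welfare that depends on him and his signal. We call the size of this move his \emph{influence}.

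A bidder's own influence cannot be used to set his thresholds, but the influence of his rivals can. If two bidders face very different markets, then at least one of them has large influence in the market of the other. The mechanism therefore refuses a bidder whose rivals on some resource have too much influence. We show that this restores feasibility and costs only a constant fraction of the welfare.

\section{Preliminaries}

There is a set $N$ of $n\ge2$ bidders. Bidder $i$ has a private signal $s_i\in S_i\subseteq\mathbb R_{\ge0}$, where $0\in S_i$, and a private nondecreasing valuation function $v_i:\prod_k S_k\to\mathbb R_{\ge0}$. The function $v_i$ is \emph{SOS} if the gain from raising any one signal does not increase when the other signals are raised. Every bidder reports a signal and an SOS function. Once the profile $s$ is fixed, we write $v_i$ for the number $v_i(s)$, and $v$ for the vector of these numbers.

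We consider two kinds of constraints on the set of served bidders.
\begin{itemize}
\item Matroid. The set must be independent in a matroid with rank function $r$. We discard loops.
\item $d$-sparse packing. Bidder $i$ has a size $a_{ij}\in[0,1]$ on each resource $j$, and the set $J_i=\{j:a_{ij}>0\}$ has at most $d$ elements. The served bidders must have total size at most $1$ on each resource. We write $N_j=\{i:a_{ij}>0\}$.
\end{itemize}
Knapsack is the case $d=1$. Matching and $b$-matching, with bidders as edges, have $d=2$. Single-minded bidders with known bundles of at most $d$ items are also covered.

Let $\OPT$ be the largest total value of a feasible set. A mechanism is an \emph{$\alpha$ approximation} if its expected welfare is at least $\OPT/\alpha$ at every profile. As in~\cite{EGZ22,EFGMM23,EFMM24}, it is \emph{truthful} if, whenever the others report truthfully, a truthful report maximizes a bidder's expected value minus payment and makes this quantity nonnegative.

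\begin{lemma}[\cite{EGZ22}]\label{lem:truth}
Suppose that, for fixed reports of the others, each bidder $k$ is served with probability $\xi_k(u)$, where $u$ is his reported valuation evaluated at the reported signals and $\xi_k$ is nondecreasing. Then the payments $u\xi_k(u)-\int_0^u\xi_k$ make the mechanism truthful.
\end{lemma}
\begin{proof}
A report producing the number $u$ gives utility $(v_k-u)\xi_k(u)+\int_0^u\xi_k\le\int_0^{v_k}\xi_k$. The truthful report attains the right-hand side.
\end{proof}

For $A\subseteq N$, let $s^{-A}$ be $s$ with the signals of $A$ set to $0$. The \emph{market without $A$} has values
\[
w^A_i=v_i(s^{-A})\quad(i\notin A),\qquad w^A_i=0\quad(i\in A).
\]
It does not depend on the reports of $A$, and $w^A\le v$. We write $w^k$ and $w^{kc}$ for $A=\{k\}$ and $A=\{k,c\}$.

We use SOS only through the next lemma. Part (a) is the known self-bounding property~\cite{EGZ22,LSZ22}.

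\begin{lemma}\label{lem:sos}
Fix $s$ and a bidder $i$.
\begin{enumerate}
\item[(a)] $\sum_{c\in N}\big(v_i-v_i(s^{-\{c\}})\big)\le v_i$.
\item[(b)] There are numbers $\lambda_{ic}\ge0$ with $\sum_c\lambda_{ic}\le4v_i$ such that $v_i-v_i(s^{-A})\le\sum_{c\in A}\lambda_{ic}$ whenever $|A|\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set function $f(B)=v_i(s^{-(N\setminus B)})$ is nonnegative, monotone and submodular. Hence, for every $B$,
\begin{equation}\label{eq:sb}
\sum_{c\in B}\big(f(B)-f(B\setminus\{c\})\big)\le f(B)\le v_i.
\end{equation}
Taking $B=N$ gives (a).

For (b), let $\lambda_{ic}=\max_{k\ne c}\big(f(N\setminus\{k\})-f(N\setminus\{k,c\})\big)$, attained at $k(c)$. Removing the members of $A$ one at a time and using submodularity gives the bound on $v_i-v_i(s^{-A})$. Now let $B$ be a uniformly random subset of $N$. With probability $1/4$ it contains $c$ and omits $k(c)$, and then the term of $c$ in \eqref{eq:sb} is at least $\lambda_{ic}$. Taking expectations in \eqref{eq:sb} gives $\sum_c\lambda_{ic}\le4v_i$.
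\end{proof}

Throughout, $(t)_+=\max\{t,0\}$ and $z(F)=\sum_{i\in F}z_i$.

\section{Warmup: Matroids}

Imagine that a price $\theta>0$ descends, and that a bidder of value $w_i$ proposes to take the fraction
\[
z_i(w,\theta)=(1-\theta/w_i)_+
\]
of a unit of service, with $z_i=0$ if $w_i=0$. For a vector $z\ge0$ of proposals, let $B(z)$ be the largest set minimizing $r(F)-z(F)$. This is the part of the matroid that the proposals fill. The following standard fact says that more proposals fill more.

\begin{claim}\label{cl:mono}
The set $B(z)$ is well defined, and $z\le z'$ implies $B(z)\subseteq B(z')$.
\end{claim}

The threshold of a bidder is the price at which the market without him leaves him no room.

\begin{center}
\fbox{\parbox{5.8in}{\small
\underline{\matroidm}
\begin{enumerate}
\item For each bidder $k$, let $p_k=\sup\{\theta>0: k\in B(z(w^k,\theta))\}$, where $\sup\emptyset=0$.
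\item Let $x_k=(1-p_k/v_k)_+$, with $x_k=0$ if $v_k=0$.
\item Serve a random independent set that contains each $k$ with probability exactly $x_k/10$.
\item Charge the payments of Lemma~\ref{lem:truth}.
\end{enumerate}
}}
\end{center}

\begin{claim}\label{cl:mfeas}
$x(A)\le10\,r(A)$ for every $A\subseteq N$.
\end{claim}

\begin{claim}\label{cl:mwelf}
$\sum_kv_kx_k\ge\OPT/2$.
\end{claim}

\begin{theorem}\label{thm:matroid}
For private SOS valuations and any matroid, \matroidm\ is a truthful $20$ approximation.
\end{theorem}
\begin{proof}
By Edmonds' theorem~\cite{E70}, a nonnegative vector $\xi$ with $\xi(A)\le r(A)$ for all $A$ is a convex combination of indicator vectors of independent sets. So Step~3 is possible by Claim~\ref{cl:mfeas}. The threshold $p_k$ does not depend on the report of $k$, so Lemma~\ref{lem:truth} applies. The ratio follows from Claim~\ref{cl:mwelf}.
\end{proof}

The three claims are proved in Appendix~\ref{app:matroid}.

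\section{Sparse Packing}

We first define the stable matching between bidders and resources, and then build the mechanism on it. In this section and its appendices,
\[
\eta=2^{-17},\qquad \gamma=\eta/d,\qquad C=16d/\eta=2^{21}d.
\]

\subsection{Stable Matching}

As in~\cite{CGL11}, a resource ranks its users by \emph{density}, the ratio of value to size. We describe a bidder $i$ of value $u\ge0$ by a function of a resource $j$ and a density $\tau>0$:
\[
\phi_i(u)_j(\tau)=\begin{cases}a_{ij}&\text{if $j\in J_i$ and $\tau<u/a_{ij}$},\\0&\text{otherwise.}\end{cases}
\]
A \emph{load} is a finite nonnegative combination $y$ of such functions. Thus $y_j(\tau)$ is the amount of resource $j$ held at density above $\tau$, and it is nonincreasing in $\tau$. We use the inner product $\langle y,y'\rangle=\sum_j\int_0^\infty y_jy'_j$ and its norm, and we write $\|y_j\|^2=\int_0^\infty y_j^2$.

Against a load $y$, the \emph{charge}, \emph{slack} and \emph{stake} of bidder $i$ with value $u$ are
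\[
\pi_i(u,y)=\langle\phi_i(u),y\rangle,\qquad
\eps_i(u,y)=\Big(1-\frac{\pi_i(u,y)}{u}\Big)_+,\qquad
\psi_i(u,y)=\frac{u\,\eps_i(u,y)^2}{d}.
\]
We set $\eps_i(0,y)=0$. Given a value vector $w$, a vector of shares $x$ with load $y=\sum_ix_i\phi_i(w_i)$ is a \emph{stable matching} if
\[
x_i=\gamma\,\eps_i(w_i,y)^2\qquad\text{for all }i.
\]
This is a smoothed form of stability with money~\cite{GS62,SS71}. A bidder whose value exceeds his charge must hold a share, and any other bidder holds none. In a stable matching,
\begin{equation}\label{eq:stake}
x_iw_i=\eta\,\psi_i(w_i,y).
\end{equation}

\begin{claim}\label{cl:stake}
Let $y,y'$ be loads.
\begin{enumerate}
\item[(a)] $\eps_i(u,y)$ and $\psi_i(u,y)$ are nondecreasing in $u$, and $\psi_i(u,y)\le u$.
\item[(b)] $\big|\sqrt{\psi_i(u,y)}-\sqrt{\psi_i(u,y')}\big|\le\|y-y'\|$.
\item[(c)] If $0\le u-u'\le u\,\eps_i(u,y)/2$, then $\sqrt{\psi_i(u',y)}\ge\frac12\sqrt{\psi_i(u,y)}$.
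\end{enumerate}
\end{claim}

\begin{claim}\label{cl:stable}
Every $w\ge0$ has a unique stable matching $(x,y)$. It has the following properties.
\begin{enumerate}
\item[(a)] $y_j\le1$ everywhere. Moreover, for all $j$ and $\tau>0$,
\[
\sum_{i\in N_j:\ w_i/a_{ij}\le\tau}x_iw_i\le\min\{\tau,\ \sqrt\tau\,\|y_j\|\}.
\]
\item[(b)] Every feasible set has $w$-value at most $(4/\gamma+2d)\sum_ix_iw_i$.
\end{enumerate}
\end{claim}

The next claim compares the stable matchings of two nested markets.

\begin{claim}\label{cl:compare}
Let $(x,y)$ and $(x',y')$ be the stable matchings for $w$ and $w'$, where $w'\le w$. Then
\[
\|y-y'\|^2\le2\sum_ix_i(w_i-w'_i).
\]
\end{claim}

The proofs are in Appendix~\ref{app:stable}. Let $y^A$ be the stable load of the market without $A$. It is natural to offer bidder $k$ the share $\gamma\,\eps_k(v_k,y^k)^2$. This is truthful, but no constant scaling makes it feasible.

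\begin{example}
Bidders $1,\ldots,K$ have value $1$ and signal $1$. Bidder $k$ needs all of a common resource $j$ and all of a resource $j_k$. Another $2K$ bidders need only $j_k$ and have value $s_k$. In the market without $k$, resource $j_k$ is empty. Each bidder $k'\ne k$ among the first $K$ has no more slack than his $2K$ rivals on $j_{k'}$, so his share is at most $1/(2K)$. Thus $k$ has slack at least $1/2$, and the offers on $j$ add up to at least $K\gamma/4$.
\end{example}

\subsection{Main Mechanism}

In the example, each of the first $K$ bidders has a large effect on the markets of the others. The mechanism looks for such effects. Define the \emph{influence} of $c$ in the market without $k$ by
\[
I^k_c=\|y^k-y^{kc}\|^2.
\]
It does not depend on the report of $k$. Since $y^{kc}=y^{ck}$, we have
\begin{equation}\label{eq:triangle}
\|y^k-y^c\|\le\sqrt{I^k_c}+\sqrt{I^c_k}.
\end{equation}

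\begin{center}
\fbox{\parbox{6.0in}{\small
\underline{\packingm}
\begin{enumerate}
\item For each bidder $k$, let $\eps_k=\eps_k(v_k,y^k)$ and $E_k=\psi_k(v_k,y^k)$. For each $j\in J_k$, let
\begin{align*}
\tau_{kj}&=v_k/a_{kj},& Q_{kj}&=\max\{\|y^k_j\|^2,\ E_k\},\\
W_{kj}&=\sum_{c\in N_j\setminus\{k\}:\ I^k_c\ge E_k/64}I^k_c,&
H_{kj}&=\max\Big\{Q_{kj},\ \max_{c\in N_j\setminus\{k\}}\psi_c(w^k_c,y^k)\Big\}.
\end{align*}
\item Bidder $k$ \emph{passes} if, for every $j\in J_k$,
\[
\text{(T1)}\quad H_{kj}\le C\tau_{kj}\qquad\text{and}\qquad
\text{(T2)}\quad W_{kj}\le C\sqrt{\tau_{kj}Q_{kj}}.
\]
\item Let $t_k=\gamma\eps_k^2$ if $k$ passes, and $t_k=0$ otherwise.
\item Serve a random feasible set that contains each $k$ with probability exactly $t_k/(8dC^2)$.
\item Charge the payments of Lemma~\ref{lem:truth}.
\end{enumerate}
}}
\end{center}

Test (T1) refuses a bidder whose density is negligible compared with the demand for the resource. Test (T2) refuses a bidder whose rivals on the resource have too much influence.

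\begin{claim}\label{cl:ptruth}
The share $t_k$ depends on the report of $k$ only through $v_k$, and it is nondecreasing in $v_k$.
\end{claim}

\begin{claim}\label{cl:pfeas}
$\sum_ka_{kj}t_k\le C^2$ for every resource $j$.
\end{claim}

\begin{claim}\label{cl:pwelf}
Let $x$ be the stable matching for the true values $v$. Then $\sum_kt_kv_k\ge\frac18\sum_kx_kv_k$.
\end{claim}

These claims are proved in Appendix~\ref{app:main}. That appendix also recalls a rounding of Bansal et al.~\cite{BKNS12} (Lemma~\ref{lem:round}), which implements Step~4 given Claim~\ref{cl:pfeas}.

\begin{theorem}\label{thm:main}
For private SOS valuations and any $d$-sparse packing constraint, \packingm\ is a truthful $O(d^4)$ approximation.
\end{theorem}
\begin{proof}
Truthfulness follows from Claim~\ref{cl:ptruth} and Lemma~\ref{lem:truth}. By Claims~\ref{cl:pwelf} and~\ref{cl:stable}(b), the expected welfare is at least
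\[
\frac{\OPT}{64\,dC^2\,(4/\gamma+2d)}.
\]
Both $C$ and $1/\gamma$ are $O(d)$.
\end{proof}

\section{Concluding Remarks}

We have shown that private SOS valuations admit truthful constant approximations for all matroids and for all packing constraints of bounded sparsity. The constant in Theorem~\ref{thm:main} is very large, and we have not tried to reduce it or the exponent of $d$. The two mechanisms evaluate the reported valuations at $O(n^2)$ and $O(n^3)$ points. The second one uses exact optima of concave programs, and we have not studied its implementation in finite precision.

Our results do not cover arbitrary downward-closed constraints, or even the intersection of two arbitrary matroids. With public valuations a constant is possible there~\cite{EFFGK19}, and it would be interesting to know whether privacy of the valuations forces a larger loss.

We also leave open private valuations for bidders who choose among different items. The obstacle is that such a bidder, when refused one item, moves to another, so the tests would change the market they are meant to measure.

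\appendix

\section{Matroids}\label{app:matroid}

\subsection{Proof of Claim~\ref{cl:mono}}

Let $B$ be any minimizer for $z$ and $B'$ any minimizer for $z'\ge z$. By submodularity and the optimality of $B$,
\[
r(B\cup B')-r(B')\le r(B)-r(B\cap B')\le z(B\setminus B')\le z'(B\setminus B').
\]
So $B\cup B'$ is a minimizer for $z'$. With $z=z'$ this shows that a largest minimizer exists, and the inclusion follows.\qed

\subsection{Proof of Claim~\ref{cl:mfeas}}

We may assume that $x_k>0$ for all $k\in A$. Let
\[
m_k=(v_k+p_k)/2=v_k(1-x_k/2).
\]
The bidders of $A$ propose in nonincreasing order of $m_k$ to a matroid of five times the capacity. That is, starting from $U=\emptyset$, we add $c$ to $U$ if $x(F)\le5r(F)$ for all $F\subseteq U\cup\{c\}$, and we reject $c$ otherwise. At the end, $x(U)\le5r(A)$.

Say that $k\ne c$ is \emph{hidden from} $c$ if $w^c_k<(1-x_c/2)v_k$. By Lemma~\ref{lem:sos}(a), for each $k\in A$,
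\begin{equation}\label{eq:hidden}
\sum_{c:\ k\text{ is hidden from }c}x_c\le2\sum_{c\ne k}\big(1-w^c_k/v_k\big)\le2.
\end{equation}

Consider a rejected bidder $c$. There is a set $F$, consisting of $c$ and previously accepted bidders, with $x(F)>5r(F)$. Put
\[
\theta=m_c(1-x_c/2)=v_c(1-x_c/2)^2>v_c(1-x_c)=p_c,
\]
and let $z=z(w^c,\theta)$ and $B=B(z)$. Since $\theta>p_c$, we have $c\notin B$. Hence $B\cup F$ is not a minimizer, and
\[
z(F\setminus B)<r(B\cup F)-r(B)\le g,\qquad\text{where }g=r(F)-r(F\cap B).
\]
As $g$ is an integer, $g\ge1$. All bidders in $F\cap B$ were accepted, so $x(F\cap B)\le5r(F\cap B)$. Therefore $x(F\setminus B)>5g$.

If $k\in F\setminus\{c\}$ is not hidden from $c$, then
\[
\theta/w^c_k\le m_c/v_k\le m_k/v_k=1-x_k/2,
\]
so $x_k\le2z_k$. Such bidders contribute less than $2g$ to $x(F\setminus B)$, and $c$ contributes at most $1$. Thus the accepted bidders hidden from $c$ have total share more than $3g-1\ge2$.

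Multiply this bound by $x_c$, sum over the rejected bidders, and apply \eqref{eq:hidden}. This gives $2x(A\setminus U)\le2x(U)$. Hence $x(A)\le2x(U)\le10r(A)$.\qed

\subsection{Proof of Claim~\ref{cl:mwelf}}

Consider the whole market, and let
\[
f(\theta)=\min_{F\subseteq N}\Big\{r(F)+\sum_{i\notin F}z_i(v,\theta)\Big\}.
\]
The minimum is attained at $B_\theta=B(z(v,\theta))$. For an optimal independent set $O$ we have $r(F)\ge|O\cap F|$, so $f(\theta)\ge\sum_{i\in O}z_i(v,\theta)$. Integrating gives $\int_0^\infty f\ge\OPT/2$.

The function $f$ is bounded, continuous and piecewise linear, and it vanishes for large $\theta$. At all but finitely many $\theta$, its derivative is that of the expression attaining the minimum:
\[
-f'(\theta)=\sum_{i\notin B_\theta,\ v_i>\theta}\frac1{v_i}.
\]
For $\theta'\ge\theta$ we have $z(w^i,\theta')\le z(v,\theta)$. So by Claim~\ref{cl:mono}, $i\notin B_\theta$ implies $p_i\le\theta$. Integration by parts now yields
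\[
\frac{\OPT}2\le\int_0^\infty-\theta f'(\theta)\,d\theta
\le\sum_{i:\ v_i>p_i}\int_{p_i}^{v_i}\frac\theta{v_i}\,d\theta
\le\sum_i(v_i-p_i)_+=\sum_iv_ix_i.
\]
This proves the claim.\qed

\section{Stable Matching}\label{app:stable}

\subsection{Proof of Claim~\ref{cl:stake}}

A change of variable gives $\pi_i(u,y)=\sum_{j\in J_i}\int_0^uy_j(t/a_{ij})\,dt$. The integrands are nonnegative and nonincreasing. So $\pi_i$ is nondecreasing in $u$ and $\pi_i/u$ is nonincreasing in $u$, which gives (a).

For $u>0$ we have
\[
\sqrt{\psi_i(u,y)}=\frac{(u-\pi_i(u,y))_+}{\sqrt{du}},\qquad \|\phi_i(u)\|^2=u\sum_ja_{ij}\le du.
\]
Part (b) follows by Cauchy--Schwarz.

For (c), assume $\eps=\eps_i(u,y)>0$. Then $u'-\pi_i(u',y)\ge u'-\pi_i(u,y)\ge u\eps/2$. Dividing by $\sqrt{du'}\le\sqrt{du}$ gives the bound.\qed

\subsection{Proof of Claim~\ref{cl:stable}}

Let $h(t)=t-\frac23t^{3/2}/\sqrt\gamma$, and for $x\ge0$ define
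\[
F_w(x)=\sum_iw_ih(x_i)-\frac12\Big\|\sum_ix_i\phi_i(w_i)\Big\|^2.
\]
Coordinates with $w_i=0$ do not affect $F_w$, and we set them to $0$. In the other coordinates $F_w$ is strictly concave and tends to $-\infty$ at infinity, so it has a unique maximizer. Its partial derivatives are $w_i(1-\sqrt{x_i/\gamma})-\pi_i(w_i,y)$, where $y$ is the load of $x$. The optimality conditions are therefore exactly $x_i=\gamma\,\eps_i(w_i,y)^2$.

(a) Among the bidders of $N_j$ with positive share, take $i$ of least density; if there is none, then $y_j=0$. On $(0,w_i/a_{ij})$ the function $y_j$ equals its maximum $\ell$. Hence $\ell w_i\le\pi_i(w_i,y)<w_i$, and $\ell<1$.

A bidder $i\in N_j$ of density at most $\tau$ contributes exactly $x_iw_i$ to $\int_0^\tau y_j$. This integral is at most $\tau$, and by Cauchy--Schwarz it is at most $\sqrt\tau\,\|y_j\|$.

(b) Let $V=\sum_ix_iw_i$ and $P_j=\int_0^\infty y_j=\sum_{i\in N_j}x_iw_i$, so that $\sum_jP_j\le dV$. If $\eps_i(w_i,y)\ge1/2$, then $w_i\le4x_iw_i/\gamma$. Otherwise $w_i\le2\pi_i(w_i,y)\le2\sum_ja_{ij}P_j$. Summing over a feasible set gives at most $4V/\gamma+2\sum_jP_j\le(4/\gamma+2d)V$.\qed

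\subsection{Proof of Claim~\ref{cl:compare}}

For every $u\ge0$,
\[
\max_{t\ge0}\{uh(t)-t\,\pi_i(u,y)\}=\gamma u\,\eps_i(u,y)^3/3.
\]
The maximum is attained at $t=\gamma\,\eps_i(u,y)^2$, and by Claim~\ref{cl:stake}(a) it is nondecreasing in $u$. Since $\sum_ix'_i\pi_i(w'_i,y)=\langle y',y\rangle$, we obtain
\begin{align*}
F_{w'}(x')&=\sum_i\big(w'_ih(x'_i)-x'_i\pi_i(w'_i,y)\big)+\tfrac12\|y\|^2-\tfrac12\|y-y'\|^2\\
&\le\sum_i\big(w_ih(x_i)-x_i\pi_i(w_i,y)\big)+\tfrac12\|y\|^2-\tfrac12\|y-y'\|^2\\
&=F_w(x)-\tfrac12\|y-y'\|^2.
\end{align*}
On the other hand, $x'$ maximizes $F_{w'}$. Also $h(t)\le t$, and $0\le\sum_ix_i\phi_i(w'_i)\le y$ pointwise. Hence
\[
F_{w'}(x')\ge F_{w'}(x)\ge F_w(x)-\sum_ix_i(w_i-w'_i).
\]
The two bounds together give the claim.\qed

\section{Analysis of \packingm}\label{app:main}

\subsection{Proof of Claim~\ref{cl:ptruth}}

The values $w^k$, the load $y^k$ and the influences $I^k_c$ do not depend on the report of $k$. As $v_k$ grows, $\eps_k$, $E_k$, $\tau_{kj}$ and $Q_{kj}$ do not decrease, and $W_{kj}$ does not increase. So (T2), once satisfied, stays satisfied. The only term of $H_{kj}$ that depends on $v_k$ is $E_k$, and $E_k\le v_k\le\tau_{kj}$ always holds. So the same is true of (T1).\qed

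\subsection{Proof of Claim~\ref{cl:pfeas}}

Fix $j$ and drop it from $\tau_{kj},Q_{kj},W_{kj},H_{kj}$. Let $X=\{k\in N_j:t_k>0\}$. For $k\in X$ put
\[
\sigma_k=a_{kj}t_k=\eta E_k/\tau_k,\qquad \mu_k=\sqrt{Q_k/\tau_k}.
\]
Since $0<E_k\le Q_k\le H_k\le C\tau_k$, we have
\begin{equation}\label{eq:mu}
0<\mu_k\le\sqrt C,\qquad\sigma_k\le\mu_k^2.
\end{equation}

For distinct $c,k\in X$, say that $c$ \emph{misses} $k$ if $v_k-w^c_k>\eps_kv_k/2$. By Lemma~\ref{lem:sos}(a), at most $2/\eps_k$ bidders miss $k$. If $c$ does not miss $k$, then parts (b) and (c) of Claim~\ref{cl:stake} give
\begin{equation}\label{eq:see}
\sqrt{\psi_k(w^c_k,y^c)}\ge\tfrac12\sqrt{E_k}-\|y^k-y^c\|.
\end{equation}

We first bound the total size of bidders with similar densities.

\begin{claim}\label{cl:near}
Let $Z\subseteq X$, and suppose that $\tau/2<\tau_k\le\tau$ and $\mu_k\le\mu$ for all $k\in Z$. Then $\sigma(Z)\le C\mu$.
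\end{claim}
\begin{proof}
For distinct $c,k\in Z$, let
\[
S(c,k)=\psi_k(w^c_k,y^c)+I^c_k\cdot\mathbf 1[I^c_k\ge E_c/64].
\]
In the market without $c$, every bidder of $Z$ has density at most $\tau$ on $j$. By \eqref{eq:stake}, Claim~\ref{cl:stable}(a) and (T2),
\begin{equation}\label{eq:row}
\sum_{k\in Z\setminus\{c\}}S(c,k)\le\frac{\sqrt\tau\,\|y^c_j\|}{\eta}+W_c\le\Big(\frac1\eta+C\Big)\sqrt{\tau Q_c}\le2C\tau\mu.
\end{equation}

Order $Z$ by nondecreasing $E_k$. Take $c$ before $k$, and suppose that $c$ does not miss $k$. There are three cases.
\begin{itemize}
\item If $I^k_c\ge E_k/64$, then $S(k,c)\ge E_k/64\ge E_c/64$.
\item If $I^c_k\ge E_k/64$, then also $I^c_k\ge E_c/64$, so $S(c,k)\ge E_k/64$.
\item Otherwise $\|y^k-y^c\|\le\sqrt{E_k}/4$ by \eqref{eq:triangle}, and $S(c,k)\ge E_k/16$ by \eqref{eq:see}.
\end{itemize}
In every case,
\[
E_cE_k\le64\big(E_cS(c,k)+E_kS(k,c)\big).
\]
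Let $T=\sum_{k\in Z}E_k$. By \eqref{eq:row}, the sum of $E_cE_k$ over these pairs is at most $128C\tau\mu T$.

For the remaining pairs, note that
\[
E_k\le E_k/\eps_k=\sqrt{E_kv_k/d}\le\sqrt{Q_k\tau_k}\le\tau\mu.
\]
For a fixed $k$, the bidders $c$ that precede and miss $k$ therefore satisfy $\sum_cE_c\le2E_k/\eps_k\le2\tau\mu$. Expanding $T^2$ into diagonal terms and the two kinds of pairs gives
\[
T^2\le\tau\mu T+4\tau\mu T+256C\tau\mu T.
\]
Thus $T\le261C\tau\mu$, and $\sigma(Z)\le2\eta T/\tau\le522\eta C\mu\le C\mu$.
\end{proof}

Next we show that few bidders of $X$ can lie far below another one.

\begin{claim}\label{cl:far}
Let $c\in X$. All but at most $66C/\mu_c$ bidders $k\in X$ satisfy $\tau_k\ge Q_c/(64C^2)$.
\end{claim}
\begin{proof}
The inequality holds for $k=c$ by (T1). We set aside two groups of bidders $k\ne c$.

The first group consists of those with $I^c_k\ge Q_c/64$. Each is counted in $W_c$, because $Q_c\ge E_c$. By (T2) there are at most $64C\sqrt{\tau_cQ_c}/Q_c=64C/\mu_c$ of them.

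The second group is used only if $Q_c=E_c$, and it consists of the bidders who miss $c$. In this case $\eps_c^2=dE_c/v_c\ge\mu_c^2$, so there are at most $2/\mu_c$ of them.

Let $k\ne c$ be in neither group. Suppose first that $I^k_c\ge Q_c/64$. Either $I^k_c<E_k/64\le\tau_k$, or $I^k_c\le W_k\le C^{3/2}\tau_k$ by (T2) and (T1). In both cases $Q_c\le64C^2\tau_k$.

Suppose instead that $I^k_c<Q_c/64$. Then $\|y^k-y^c\|\le\sqrt{Q_c}/4$ by \eqref{eq:triangle}. If $Q_c=\|y^c_j\|^2$, it follows that $\|y^k_j\|\ge\frac34\sqrt{Q_c}$. If $Q_c=E_c$, then \eqref{eq:see}, with $c$ and $k$ exchanged, gives $\psi_c(w^k_c,y^k)\ge Q_c/16$. Either way $H_k\ge Q_c/16$, and (T1) gives $Q_c\le16C\tau_k$.
\end{proof}

We now combine the two claims. For $\ell=0,1,2,\ldots$, let $\mu=2^{-\ell}\sqrt C$ and
\[
X_\ell=\{k\in X:\mu/2<\mu_k\le\mu\}.
\]
By \eqref{eq:mu} these sets partition $X$. Suppose that $X_\ell$ is nonempty, and apply Claim~\ref{cl:far} to its bidder $c$ of largest density.

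At most $132C/\mu$ bidders of $X_\ell$ are exceptions. Each has $\sigma_k\le\mu^2$, so together they contribute at most $132C\mu$. The others satisfy
\[
\tau_c\ge\tau_k\ge\frac{\mu_c^2\tau_c}{64C^2}>\frac{\tau_c}{256\,C\,4^\ell}.
\]
This range is covered by at most $9+\log_2C+2\ell$ intervals of the form $(\tau/2,\tau]$. By Claim~\ref{cl:near}, each interval contributes at most $C\mu$. Therefore
\[
\sigma(X)\le C^{3/2}\sum_{\ell\ge0}2^{-\ell}\big(141+\log_2C+2\ell\big)=C^{3/2}\big(286+2\log_2C\big)\le C^2,
\]
where the last step uses $C\ge2^{21}$. This proves Claim~\ref{cl:pfeas}.\qed

\subsection{Proof of Claim~\ref{cl:pwelf}}

Let $(x,y)$ be the stable matching for $v$, and let $V=\sum_kx_kv_k$. Put $e_k=\psi_k(v_k,y)$, so that $x_kv_k=\eta e_k$. With the numbers of Lemma~\ref{lem:sos}(b), define
\[
L_c=x_cv_c+\sum_ix_i\lambda_{ic}.
\]
This bounds the welfare that depends on bidder $c$ and his signal. We have $\sum_cL_c\le5V$, and Claim~\ref{cl:compare} gives
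\begin{equation}\label{eq:L}
\|y-y^A\|^2\le2\sum_{c\in A}L_c\qquad\text{whenever }|A|\le2.
\end{equation}

Call $k$ \emph{typical} if $x_k>0$ and $L_k\le20x_kv_k$. The other bidders contribute at most $V/4$ to $V$. For a typical $k$, \eqref{eq:L} gives
\[
\|y-y^k\|^2\le40\eta e_k\le e_k/4.
\]
By Claim~\ref{cl:stake}(b), $E_k\ge e_k/4$. Moreover, for $j\in J_k$,
\begin{equation}\label{eq:Q}
Q_{kj}\ge\|y_j\|^2/4.
\end{equation}
Indeed, if $\|y_j\|^2\ge e_k$, then $\|y^k_j\|\ge\|y_j\|/2$. Otherwise $E_k\ge e_k/4\ge\|y_j\|^2/4$.

We now bound the contribution to $V$ of the typical bidders who fail each test.

\medskip\noindent\emph{Test (T1).}
Let $P_j=\sum_{i\in N_j}x_iv_i$. Since $y_j\le1$, we have $\|y_j\|^2\le P_j$. Also $e_c\le P_j/\eta$ for all $c\in N_j$. For a typical $k\in N_j$, parts (a) and (b) of Claim~\ref{cl:stake} give
\[
\sqrt{H_{kj}}\le\sqrt{P_j/\eta}+\|y-y^k\|\le\tfrac32\sqrt{P_j/\eta}.
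\]
So if $k$ fails (T1) at $j$, then $\tau_{kj}<3P_j/(\eta C)$. By Claim~\ref{cl:stable}(a), all such bidders together contribute at most $3P_j/(\eta C)$. Summing over $j$ gives at most $3dV/(\eta C)=3V/16$.

\medskip\noindent\emph{Test (T2).}
For a typical $k$ and any $c\ne k$, \eqref{eq:L} gives
\[
I^k_c\le2\|y-y^k\|^2+2\|y-y^{kc}\|^2\le8L_k+4L_c.
\]
Here $8L_k\le160\eta e_k\le640\eta E_k\le E_k/128$. A term counted in $W_{kj}$ has $I^k_c\ge E_k/64$. It therefore satisfies $8L_k\le I^k_c/2$, and hence $I^k_c\le8L_c$. Thus
\[
W_{kj}\le8\Lambda_j,\qquad\text{where }\Lambda_j=\sum_{c\in N_j}L_c.
\]
If $k$ fails (T2) at $j$, then \eqref{eq:Q} gives $\sqrt{\tau_{kj}}\,\|y_j\|<16\Lambda_j/C$. Apply Claim~\ref{cl:stable}(a) with $\tau$ equal to the largest density of such a bidder. It shows that all of them together contribute at most $16\Lambda_j/C$. Since $\sum_j\Lambda_j\le5dV$, the sum over $j$ is at most $80dV/C\le V/16$.

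\medskip
The typical bidders who pass therefore contribute at least $V-V/4-3V/16-V/16=V/2$. Each of them has $t_kv_k=\eta E_k\ge x_kv_k/4$. Hence $\sum_kt_kv_k\ge V/8$.\qed

\subsection{Rounding}

Step~4 of the mechanism applies the following lemma to $z=t/C^2$. The argument is the sampling and alteration method of~\cite{BKNS12}, included for completeness.

\begin{lemma}\label{lem:round}
Let $z\in[0,1]^N$ satisfy $\sum_ia_{ij}z_i\le1$ for all $j$. There is a random feasible set that contains each $i$ with probability exactly $z_i/(8d)$.
\end{lemma}
\begin{proof}
Sample each $i$ independently with probability $z_i/(4d)$. Keep a sampled bidder $i$ unless, for some $j\in J_i$, the other sampled bidders $k$ with $a_{kj}\ge a_{ij}$ have total size above $1/2$ on $j$. By Markov's inequality and a union bound over $J_i$, a sampled bidder is kept with probability at least $1/2$.

If two or more users of $j$ are kept, consider a smallest one. The others have total size at most $1/2$, so his own size is at most $1/2$ as well. Thus the kept set is feasible, and it contains each $i$ with probability at least $z_i/(8d)$. Discarding each kept bidder with a suitable probability makes the marginals exact.
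\end{proof}

\begin{thebibliography}{99}

\bibitem{BKNS12} N.~Bansal, N.~Korula, V.~Nagarajan, and A.~Srinivasan. Solving packing integer programs via randomized rounding with alterations. \emph{Theory of Computing}, 8:533--565, 2012.

\bibitem{CGL11} N.~Chen, N.~Gravin, and P.~Lu. Mechanism design without money via stable matching. arXiv:1104.2872, 2011.

\bibitem{EFFGK19} A.~Eden, M.~Feldman, A.~Fiat, K.~Goldner, and A.~R.~Karlin. Combinatorial auctions with interdependent valuations: SOS to the rescue. In \emph{EC}, 2019. arXiv:1903.08384.

\bibitem{EFGMM23} A.~Eden, M.~Feldman, K.~Goldner, S.~Mauras, and D.~Mohan. Constant approximation for private interdependent valuations. In \emph{FOCS}, 2023. arXiv:2310.00958.

\bibitem{EFMM24} A.~Eden, M.~Feldman, S.~Mauras, and D.~Mohan. Private interdependent valuations: New bounds for single-item auctions and matroids. In \emph{EC}, 2024. arXiv:2402.12017.

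\bibitem{EGZ22} A.~Eden, K.~Goldner, and S.~Zheng. Private interdependent valuations. In \emph{SODA}, 2022. arXiv:2111.01851.

\bibitem{E70} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, pages 69--87, 1970.

\bibitem{F26} M.~Feldman. When your signal matters to a rival: Truthful auctions with interdependent values. arXiv:2612.01633, 2026.

\bibitem{GS62} D.~Gale and L.~S.~Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem{LSZ22} P.~Lu, E.~Sun, and C.~Zhou. Better approximation for interdependent SOS valuations. In \emph{WINE}, 2022. arXiv:2210.06507.

\bibitem{MW82} P.~R.~Milgrom and R.~J.~Weber. A theory of auctions and competitive bidding. \emph{Econometrica}, 50(5):1089--1122, 1982.

\bibitem{SS71} L.~S.~Shapley and M.~Shubik. The assignment game I: The core. \emph{International Journal of Game Theory}, 1:111--130, 1971.

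\end{thebibliography}

\end{document}
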